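\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essosc}{ess\,osc}

\title{A short proof of local H\"older regularity for\\ nonlocal parabolic $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that locally bounded weak solutions of equations with measurable kernels modeled on
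\[
\partial_t u+\mathrm{P.V.}\int_{\RR^N}\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{N+sp}}\,dy=0
\]
are locally H\"older continuous, for every $p\in(1,\infty)$ and $s\in(0,1)$. This is a theorem of Adimurthi, Prasad and Tewary, and of Liao. We compare the solution with a cone that rises in time. The argument is the same for all $p$, and it uses no cutoff functions, no Sobolev embedding and no De Giorgi iteration.
\end{abstract}

\tableofcontents

\section{Introduction}

This article gives a short proof of local H\"older regularity for nonlocal parabolic equations with measurable kernels. The model case is
\[
\partial_t u+\mathrm{P.V.}\int_{\RR^N}\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{N+sp}}\,dy=0,
\qquad p\in(1,\infty),\quad s\in(0,1).
\]
The theorem is due to Adimurthi, Prasad and Tewary \cite{APT} and, independently, to Liao \cite{Liao}. Our proof rests on two tools.
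\begin{itemize}
\item \emph{A rising cone.} If $u\ge0$ in $B_1\times(0,\delta)$, we test the equation with $(m(t)-\delta|x|-k-u)_+$, where $m(t)$ is a small multiple of the measure of $\{u\ge1\}$ up to time $t$. That set pushes the solution upwards through the nonlocal term, which pays for the growth of $m$. The slope of the cone gives the test function compact support.
\item \emph{A differential inequality in the level $k$.} In the energy we keep only the interaction between the set where the test function is positive and its complement. H\"older's inequality then gives an ordinary differential inequality in $k$, which forces this set to be null beyond an explicit level.
\end{itemize}
If the tail of $u_-$ is small, the outcome is the pointwise bound
\begin{equation}\label{eq:intro}
u(x,t)\ge m(t)-\delta|x|-C\delta^{1+\gamma},\qquad \gamma=\frac{s(p-1)}{N+2s}.
\end{equation}
When $\{u\ge1\}$ fills half of the cylinder, $m$ reaches a fixed multiple of $\delta$. For small $\delta$, \eqref{eq:intro} therefore reduces the oscillation, and rescaling finishes the proof. The sign of $p-2$ plays no role: the intrinsic time scale at height $\delta$ is $\delta^{2-p}$, and this is much longer than $\delta$ for every $p>1$.

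The proof in \cite{APT} combines a Caccioppoli inequality, a parabolic Sobolev embedding, two De Giorgi lemmas, a shrinking lemma, propagation of measure information in time, and an exponential change of the time variable. The proof in \cite{Liao} dispenses with the last of these. Both treat the singular and degenerate ranges separately. None of these steps appears below. The tail is also easier to control here, because a single bound on it is reproduced from each scale to the next.

\subsection{A short history of the problem}

For $p=2$, H\"older estimates with measurable kernels were proved by Caffarelli, Chan and Vasseur \cite{CCV} and by Felsinger and Kassmann \cite{FK}. The elliptic theory for general $p$ is due to Di Castro, Kuusi and Palatucci \cite{DKP} and to Cozzi \cite{Cozzi}. For the model parabolic equation with $p\ge2$, Brasco, Lindgren and Str\"omqvist \cite{BLS} found explicit exponents. The proofs in \cite{APT,Liao} build on the intrinsic scaling of DiBenedetto \cite{DiB}. The assumption on the tail was later weakened by Byun and Kim \cite{BK} and by Liao \cite{Liao2}; see also Kumagai, Wang and Zhang \cite{KWZ}, who follow the scheme of \cite{APT}.

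\subsection{On the development of the tools}

Barriers whose height is driven by the measure of a level set were used by Silvestre \cite{Sil} for equations in nondivergence form. In divergence form, levels depending on $x$ replace cutoff functions in \cite{CCV}, which also exploits the interaction between the two sides of a level (the ``good term''). Levels depending on $t$ absorb the tail in the work of Kassmann and Weidner \cite{KW} and in \cite{Liao2}.

The closest earlier works are two recent papers on Harnack inequalities. For $p>2$, Prasad \cite{Prasad} treats the nonlocal interaction as a source and compares with a barrier built from an auxiliary Dirichlet problem. His proof takes as inputs the continuity theorem of \cite{Liao2} and a De Giorgi lemma from \cite{APT}. For doubly nonlinear equations, Cassanello, De Filippis and Stanko \cite[Lemmas 3.1 and 3.2]{CDS} obtain a short-time positivity estimate with moving levels, from a Caccioppoli inequality and De Giorgi iteration. Estimate \eqref{eq:intro} is of the same kind, and we claim no novelty for the principle behind it. Our contribution is its direct proof by means of the cone, and the resulting short route to the H\"older estimate.

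Two further ingredients are classical, and we prove both. The lower bound for the interaction of a point with the complement of a set is a local version of \cite[Lemma 6.1]{DPV}. Lemma \ref{lem:ode}, a continuous substitute for De Giorgi's iteration, is essentially \cite[Chapter 2, Lemma 5.1]{LU}. A continuous iteration was used for the elliptic fractional $p$-Laplacian in \cite{APT2}.

\begin{remark}
As in \cite{APT,Liao}, local boundedness is a hypothesis of the theorem. See \cite{Str,DZZ} for conditions under which it holds automatically.
\end{remark}

\section{Notations and Auxiliary Results}

\subsection{Notations}
\begin{description}
\item[N1:] $\Omega\subset\RR^N$ is open, $\Omega_T=\Omega\times(0,T)$, and points are written $z=(x,t)$. We abbreviate $B_\rho=B_\rho(0)$ and $B=B_1$.
\item[N2:] $a_\pm=\max\{\pm a,0\}$ and $J(a)=|a|^{p-2}a$.
\item[N3:] The \emph{data} are $N,s,p$ and the number $\Lambda$ in \eqref{eq:kernel}. Positive constants $c,C$ depend only on the data and may change from line to line.
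\item[N4:] For $L>0$, the intrinsic cylinders and the intrinsic distance are
\begin{align*}
Q^L_\rho(z_0)&=B_\rho(x_0)\times(t_0-L^{2-p}\rho^{sp},t_0),\\
d_L(z_1,z_2)&=\max\bigl\{|x_1-x_2|,\ L^{\frac{p-2}{sp}}|t_1-t_2|^{\frac1{sp}}\bigr\}.
\end{align*}
\end{description}

\subsection{Structure of the equation}
Fix $p\in(1,\infty)$, $s\in(0,1)$ and $\Lambda\ge1$. The kernel $K$ is measurable and satisfies
\begin{equation}\label{eq:kernel}
\frac{1-s}{\Lambda|x-y|^{N+sp}}\le K(x,y,t)=K(y,x,t)\le\frac{(1-s)\Lambda}{|x-y|^{N+sp}}.
\end{equation}
The equation is
\begin{equation}\label{eq:main}
\partial_tu+\mathrm{P.V.}\int_{\RR^N}J(u(x,t)-u(y,t))K(x,y,t)\,dy=0,
\end{equation}
and the associated form is
\[
\cE_t(v,\varphi)=\iint_{\RR^N\times\RR^N}J(v(x)-v(y))(\varphi(x)-\varphi(y))K(x,y,t)\,dx\,dy.
\]

\subsection{Function spaces}
We write $W^{s,p}$ for the usual fractional Sobolev space, and $L^{p-1}_{sp}(\RR^N)$ for the space of functions $v$ with $\int_{\RR^N}|v|^{p-1}(1+|x|)^{-N-sp}\,dx<\infty$. The tail relative to a cylinder $Q=B_R(x_0)\times I$ is
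\[
\Tail(v;Q)=\esssup_{t\in I}\biggl(R^{sp}\int_{\RR^N\setminus B_R(x_0)}\frac{|v(y,t)|^{p-1}}{|y-x_0|^{N+sp}}\,dy\biggr)^{\frac1{p-1}}.
\]

\subsection{Definition of weak solution}

\begin{definition}
A function
\[
u\in L^p_{\rm loc}(0,T;W^{s,p}_{\rm loc}(\Omega))\cap C_{\rm loc}(0,T;L^2_{\rm loc}(\Omega))\cap L^\infty_{\rm loc}(0,T;L^{p-1}_{sp}(\RR^N))
\]
is a \emph{local weak solution} of \eqref{eq:main} in $\Omega_T$ if
\begin{equation}\label{eq:weak}
\int_\Omega\bigl(u(x,t_2)-u(x,t_1)\bigr)\varphi(x)\,dx+\int_{t_1}^{t_2}\cE_t(u(\cdot,t),\varphi)\,dt=0
\end{equation}
for all $0<t_1<t_2<T$ and all bounded $\varphi\in W^{s,p}(\RR^N)$ with compact support in $\Omega$.
\end{definition}

The definition in \cite{APT} also allows test functions that depend on time, so every solution in that sense is one in ours. We call $u$ a \emph{solution near} a cylinder $Q$ if it is a local weak solution in an open cylinder containing $\overline Q$, for some kernel satisfying \eqref{eq:kernel}.

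\subsection{Auxiliary Results}
If $u$ is a solution, then so are $-u$ and
\begin{equation}\label{eq:scaling}
\mu^{-1}\bigl(u(\bar x+rx,\ \bar t+\mu^{2-p}r^{sp}t)-\eta\bigr),\qquad \mu,r>0,\quad\eta\in\RR,
\end{equation}
the latter in the rescaled domain. Indeed, changing variables in \eqref{eq:weak} produces the kernel $r^{N+sp}K(\bar x+rx,\bar x+ry,\bar t+\mu^{2-p}r^{sp}t)$, which again satisfies \eqref{eq:kernel}.

\begin{lemma}\label{lem:ode}
Let $f$ be integrable on a set $Q$ of finite measure, and put
\[
\Phi(k)=\int_Q(f-k)_+,\qquad Y(k)=|\{f>k\}\cap Q|.
\]
If $\varepsilon,\alpha>0$ and $\Phi(k)\le\varepsilon Y(k)^{1+\alpha}$ for all $k\ge0$, then $f\le\frac{1+\alpha}{\alpha}\,\varepsilon|Q|^\alpha$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
The function $\Phi$ is nonincreasing and Lipschitz, with $\Phi'=-Y$ a.e. Suppose that $k>0$ and $\Phi(k)>0$. Then, a.e.\ on $[0,k]$,
\[
-\bigl(\Phi^{\frac{\alpha}{1+\alpha}}\bigr)'=\tfrac{\alpha}{1+\alpha}\,\Phi^{-\frac1{1+\alpha}}\,Y\ge\tfrac{\alpha}{1+\alpha}\,\varepsilon^{-\frac1{1+\alpha}}.
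\]
Integrating and using $\Phi(0)\le\varepsilon|Q|^{1+\alpha}$ gives $k\le\frac{1+\alpha}{\alpha}\,\varepsilon|Q|^\alpha$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$. Every locally bounded local weak solution $u$ of \eqref{eq:main} in $\Omega_T$ has a locally H\"older continuous representative. More precisely, there are $C_0>1$ and $\beta\in(0,1)$, depending only on the data, with the following property. Let $Q_0=B_{R_0}(x_0)\times I_0\subset\Omega_T$, and let $z_0=(x_0,t_0)$ and $L,R>0$ satisfy
\begin{equation}\label{eq:hyp}
L\ge C_0\|u\|_{L^\infty(Q_0)}+\Tail(u;Q_0),\qquad Q^L_{2R}(z_0)\subset Q_0.
\end{equation}
Then, for all $z_1,z_2\in Q^L_R(z_0)$,
\begin{equation}\label{eq:holder}
|u(z_1)-u(z_2)|\le\frac{L}{R^\beta}\Bigl(\max\bigl\{|x_1-x_2|,\ L^{\frac{p-2}{sp}}|t_1-t_2|^{\frac1{sp}}\bigr\}\Bigr)^\beta.
\end{equation}
\end{theorem}

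\begin{remark}
This contains both main theorems of \cite{APT}, up to the values of the constants depending on the data. Take $z_0=(0,0)$. For $p>2$ and $Q_0=B_{C_0R}\times(-(C_0R)^{2s},0)$, \eqref{eq:holder} is the estimate of \cite[Theorem 2.6]{APT}. For $p<2$, replacing $R$ by $L^{\frac{p-2}{sp}}R$ gives
\[
|u(z_1)-u(z_2)|\le\frac{L}{R^\beta}\Bigl(\max\bigl\{L^{\frac{2-p}{sp}}|x_1-x_2|,\ |t_1-t_2|^{\frac1{sp}}\bigr\}\Bigr)^\beta
\]
on $B_{L^{(p-2)/(sp)}R}\times(-R^{sp},0)$. With $Q_0=B_{(C_0R)^{1-\varepsilon}}\times(-(C_0R)^{sp},0)$, this is the estimate of \cite[Theorem 2.7]{APT}. The requirement that the intrinsic cylinder fit inside $Q_0$ is imposed in \cite{APT} in the first step of the proofs in Sections 7 and 8.
\end{remark}

\section{Preliminary Results}\label{sec:prelim}

In this section and the next, $0<\delta\le1$, $Q=B\times(0,\delta)$, and $u$ is a solution near $Q$ such that
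\begin{equation}\label{eq:standing}
u\ge0\ \text{ a.e.\ in }Q,\qquad\Tail(u_-;Q)\le\delta.
\end{equation}
For a constant $\kappa\in(0,\frac13]$, to be fixed in Lemma \ref{lem:energy}, define
\begin{equation}\label{eq:cone}
m(t)=\kappa\int_0^t\frac{|\{u(\cdot,\tau)\ge1\}\cap B|}{|B|}\,d\tau,\qquad f(x,t)=m(t)-\delta|x|-u(x,t).
\end{equation}
Given a level $k\ge0$, let $w=(f-k)_+$ in $B$ and $w=0$ outside $B$, and put
\[
A(t)=\{x\in B:f(x,t)>k\},\qquad Y(k)=\int_0^\delta|A(t)|\,dt.
\]
Since $0\le m\le\delta/3$ and $u\ge0$ in $Q$, we have, up to null sets,
\begin{equation}\label{eq:support}
A(t)\subset B_{1/3},\qquad u\le\delta\ \text{ and }\ w\le\delta\ \text{ on }A(t).
\end{equation}

\subsection{Testing with the cone}
The first lemma says that $w$ may be used as a test function. Its proof is the usual Steklov averaging.

\begin{lemma}\label{lem:test}
For every $\tau\in(0,\delta)$,
\[
\frac12\int_Bw^2(x,\tau)\,dx=\int_0^\tau\Bigl(m'(t)\int_Bw\,dx+\cE_t(u,w)\Bigr)dt.
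\]
\end{lemma}

\begin{proof}
Let $V$ be the separable reflexive space of functions in $W^{s,p}(B)$ that vanish outside $B_{1/3}$. Extended by zero, they belong to $W^{s,p}(\RR^N)$. For $\varphi\in V$, H\"older's inequality gives
\[
|\cE_t(u,\varphi)|\le C\Bigl(\|u(\cdot,t)\|_{W^{s,p}(B)}^{p-1}+\int_{\RR^N\setminus B}\frac{|u(y,t)|^{p-1}}{|y|^{N+sp}}\,dy\Bigr)\|\varphi\|_{W^{s,p}(B)}.
\]
Hence $G(t)=\cE_t(u(\cdot,t),\cdot)$ belongs to $L^{p'}(0,\delta;V^*)$, where $p'=p/(p-1)$.

For $0<h<\delta-\tau$, let $u_h(t)$ and $G_h(t)$ be the averages of $u$ and $G$ over $(t,t+h)$, and let $w_h=(m-\delta|x|-k-u_h)_+$ in $B$. As $u_h\ge0$, each $w_h(t)$ is a bounded function in $V$, and $w_h(0)=0$. Moreover $u_h\in C^1([0,\tau];L^2(B))$. Using \eqref{eq:weak} on $(t,t+h)$ with $\varphi=w_h(t)$, we obtain
\[
\frac12\int_Bw_h^2(x,\tau)\,dx=\int_0^\tau\!\!\int_B(m'-\partial_tu_h)w_h\,dx\,dt
=\int_0^\tau\Bigl(m'\int_Bw_h\,dx+\langle G_h,w_h\rangle\Bigr)dt.
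\]
As $h\to0$, $w_h\to w$ in $C([0,\tau];L^2(B))$. Truncation does not increase the $W^{s,p}$ norm, so $w_h$ is bounded in $L^p(0,\tau;V)$ and converges weakly to $w$ there. Since $G_h\to G$ strongly in $L^{p'}(0,\tau;V^*)$, we may pass to the limit.
\end{proof}

\subsection{Energy estimate}
Set $D(t)=|A(t)|^{-sp/N}\int_Bw^p(x,t)\,dx$, with $D(t)=0$ if $|A(t)|=0$.

\begin{lemma}\label{lem:energy}
There is $\kappa\in(0,\frac13]$, depending only on the data, such that for every $k\ge0$,
\begin{equation}\label{eq:energy}
\sup_{0<t<\delta}\int_Bw^2(x,t)\,dx+\int_0^\delta D(t)\,dt\le C\delta^p\,Y(k).
\end{equation}
\end{lemma}

\begin{proof}
We estimate $\cE_t(u,w)$ for a.e.\ fixed $t$ and omit $t$ from the notation. We may assume that $|A|>0$. The constants below do not depend on $\kappa$. By the symmetry of $K$, $-\cE_t(u,w)=2E_1+2E_2$, where
\begin{align*}
E_1&=\iint_{\{x,y\in B:\ w(x)>w(y)\}}J(u(y)-u(x))\,(w(x)-w(y))\,K\,dx\,dy,\\
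E_2&=\int_Aw(x)\int_{\RR^N\setminus B}J(u(y)-u(x))\,K\,dy\,dx.
\end{align*}

\smallskip\noindent\textbf{Step 1:} \emph{The estimate of $E_2$.}
For $x\in A$ and $y\notin B$, \eqref{eq:support} gives $u(y)-u(x)\ge-\delta-u_-(y)$ and $|x-y|\ge\frac23|y|$. Hence, by \eqref{eq:standing},
\[
E_2\ge-C\delta|A|\int_{\RR^N\setminus B}\frac{\delta^{p-1}+u_-^{p-1}(y)}{|y|^{N+sp}}\,dy\ge-C\delta^p|A|.
\]

\smallskip\noindent\textbf{Step 2:} \emph{The estimate of $E_1$.}
Let $x,y\in B$ with $w(x)>w(y)$, so that $x\in A$. Put $a=f(x)-f(y)$ and $b=\delta|x-y|$. Then
\[
0<w(x)-w(y)\le a,\qquad u(y)-u(x)\ge a-b.
\]
If $a\ge2b$, then $J(a-b)\ge(a/2)^{p-1}$. If $a<2b$, then $J(a-b)\ge-b^{p-1}\ge(a/2)^{p-1}-2b^{p-1}$ and $w(x)-w(y)\le2b$. In both cases,
\[
J(u(y)-u(x))\,(w(x)-w(y))\ge(a/2)^{p-1}(w(x)-w(y))-4\delta^p|x-y|^p.
\]
The first term on the right is nonnegative, and we keep it only for $y\in B\setminus A$. For the second, note that $\int_B|x-y|^{p-N-sp}\,dy\le C$ because $s<1$. Thus
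\[
E_1\ge c\int_Aw(x)H(x)\,dx-C\delta^p|A|,\qquad H(x)=\int_{B\setminus A}\frac{(f(x)-f(y))^{p-1}}{|x-y|^{N+sp}}\,dy.
\]

\smallskip\noindent\textbf{Step 3:} \emph{Two lower bounds for $H$.}
Let $x\in A$. If $y\in B$ and $u(y)\ge1$, then $f(y)\le-\frac23$, so $y\notin A$ and $f(x)-f(y)\ge\frac23$. Therefore
\[
H(x)\ge c\,|\{u\ge1\}\cap B|.
\]
Next, choose $\rho$ with $|B_\rho|=2|A|$. Since $A\subset B_{1/3}$, we have $\rho\le\frac23$ and $B_\rho(x)\subset B$. The set $B_\rho(x)\setminus A$ has measure at least $|A|$, and $f(x)-f(y)\ge w(x)$ on it. Therefore
\[
H(x)\ge w(x)^{p-1}\,|A|\,\rho^{-N-sp}=c\,w(x)^{p-1}|A|^{-sp/N}.
\]

\smallskip\noindent\textbf{Step 4:} \emph{The choice of $\kappa$.}
Averaging the two bounds for $H$ and using Steps 1 and 2, we find $c_0>0$, depending only on the data, such that
\[
-\cE_t(u,w)\ge c_0\,\frac{|\{u\ge1\}\cap B|}{|B|}\int_Bw\,dx+c_0D-C\delta^p|A|.
\]
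Take $\kappa=\min\{c_0,\frac13\}$. By \eqref{eq:cone}, the first term on the right is at least $m'\int_Bw\,dx$. Lemma \ref{lem:test} now gives
\[
\frac12\int_Bw^2(x,\tau)\,dx+c_0\int_0^\tau D\,dt\le C\delta^p\,Y(k)
\]
for all $\tau\in(0,\delta)$, which proves \eqref{eq:energy}.
\end{proof}

\section{Expansion of positivity for all \texorpdfstring{$p>1$}{p>1}}

\begin{proposition}\label{prop:cone}
Let $0<\delta\le1$, and let $u$ be a solution near $Q=B\times(0,\delta)$ satisfying \eqref{eq:standing}. Define $m$ by \eqref{eq:cone}, with $\kappa$ from Lemma \ref{lem:energy}. Then
\[
u(x,t)\ge m(t)-\delta|x|-C_1\delta^{1+\gamma}\quad\text{a.e.\ in }Q,\qquad\gamma=\frac{s(p-1)}{N+2s},
\]
where $C_1$ depends only on the data.
\end{proposition}

\begin{proof}
Fix $k\ge0$. For a.e.\ $t$, H\"older's inequality gives
\[
\int_Bw\,dx\le|A|^{\frac12}\Bigl(\int_Bw^2\,dx\Bigr)^{\frac12}
\qquad\text{and}\qquad
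\int_Bw\,dx\le|A|^{1-\frac1p+\frac sN}D^{\frac1p}.
\]
Let $\alpha=\frac{s}{N+2s}$ and $\theta=1-2\alpha$, so that $\theta s/N=\alpha$. Raise the first inequality to the power $2\alpha$ and the second to the power $\theta$, and multiply:
\[
\int_Bw\,dx\le\Bigl(\int_Bw^2\,dx\Bigr)^{\alpha}D^{\frac\theta p}\,|A|^{1-\frac\theta p}.
\]
Integrating in time and using H\"older's inequality and \eqref{eq:energy}, we get
\[
\int_Q(f-k)_+\,dx\,dt\le C\bigl(\delta^pY(k)\bigr)^{\alpha+\frac\theta p}\,Y(k)^{1-\frac\theta p}=C\delta^{p\alpha+\theta}\,Y(k)^{1+\alpha}.
\]
Since $|Q|=|B|\delta$, Lemma \ref{lem:ode} yields $f\le C_1\delta^{p\alpha+\theta+\alpha}$ a.e.\ in $Q$. Finally, $p\alpha+\theta+\alpha=1+(p-1)\alpha=1+\gamma$.
\end{proof}

\section{H\"older regularity for parabolic fractional \texorpdfstring{$p$}{p}-Laplace equations}

Put $\rho_0=\kappa/16$. Since $\gamma>0$, we can fix $\delta\in(0,1]$, depending only on the data, such that $C_1\delta^\gamma\le\rho_0$. Set
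\[
Q_*=B\times(-\delta,0),\qquad\eta=\rho_0\delta,\qquad\mu=1-\eta.
\]
We call $u$ \emph{normalized} if it is a solution near $Q_*$ and
\[
|u|\le1\ \text{ a.e.\ in }Q_*,\qquad\Tail\bigl((|u|-1)_+;Q_*\bigr)\le\delta.
\]

\begin{claim}\label{claim}
There is $r\in(0,\rho_0]$, depending only on the data, such that $\sigma:=\mu^{2-p}r^{sp}\le\frac14$ and the following holds. If $u$ is normalized, then so is one of the two functions
\[
\mu^{-1}\bigl(u(rx,\sigma t)\mp\eta\bigr).
\]
\end{claim}

\begin{proof}
Replacing $u$ by $-u$ if necessary, assume that $|\{u\ge0\}\cap Q_*|\ge\frac12|Q_*|$.

\smallskip\noindent\textbf{Step 1:} \emph{Reducing the oscillation.}
As $(1+u)_-\le(|u|-1)_+$, Proposition \ref{prop:cone} applies to $1+u$ after a translation in time. For $t>-\delta/4$, the set $\{1+u\ge1\}$ occupies measure at least $\frac14|B|\delta$ in $B\times(-\delta,t)$. At such times the height $m$ is therefore at least $\kappa\delta/4=4\eta$. It follows that $1+u\ge4\eta-\eta-\eta=2\eta$ a.e.\ in $B_{\rho_0}\times(-\delta/4,0)$. Together with $u\le1$, this gives
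\begin{equation}\label{eq:reduced}
|u-\eta|\le\mu\quad\text{a.e.\ in }B_{\rho_0}\times(-\delta/4,0).
\end{equation}

\smallskip\noindent\textbf{Step 2:} \emph{Rescaling.}
Let $r\le\rho_0$ be small enough that $\sigma\le\frac14$, and put $v(x,t)=\mu^{-1}(u(rx,\sigma t)-\eta)$. By \eqref{eq:scaling} and \eqref{eq:reduced}, $v$ is a solution near $Q_*$ with $|v|\le1$ in $Q_*$. The function $(|u-\eta|-\mu)_+$ vanishes on the cylinder in \eqref{eq:reduced}, and it is at most $(|u|-1)_++2\eta$ everywhere. Changing variables, we obtain
\[
\Tail\bigl((|v|-1)_+;Q_*\bigr)^{p-1}\le\frac{r^{sp}}{\mu^{p-1}}\esssup_{-\delta<t<0}\int_{\RR^N\setminus B_{\rho_0}}\frac{\bigl((|u|-1)_++2\eta\bigr)^{p-1}}{|y|^{N+sp}}\,dy\le Cr^{sp}.
\]
The last inequality holds because $(|u|-1)_+$ vanishes in $Q_*$ and has tail at most $\delta$. The constant $C$ does not depend on $r$, so it suffices to require also that $Cr^{sp}\le\delta^{p-1}$.
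\end{proof}

Applying Claim \ref{claim} $j$ times shows that a normalized $u$ has oscillation at most $2\mu^j$ on $B_{r^j}\times(-\delta\sigma^j,0)$. This cylinder contains $Q^1_{\delta^{1/(sp)}\lambda^j}(0,0)$, where $\lambda=\min\{r,\sigma^{1/(sp)}\}$. Since $\lambda<\mu<1$, there is $\beta_0\in(0,1)$ with $\lambda^{\beta_0}=\mu$. Hence every normalized $u$ satisfies
\begin{equation}\label{eq:decay}
\essosc_{Q^1_\rho(0,0)}u\le C\rho^{\beta_0}\qquad\text{for }0<\rho\le\delta^{1/(sp)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Until the last paragraph, we use only that $|u|\le L$ in $Q_0$, that $\Tail(u;Q_0)\le L$, and that $Q^L_{2R}(z_0)\subset Q_0$.

Fix $r_0\in(0,\frac12]$, depending only on the data, with $r_0^{sp}\le\min\{2^{sp}-1,\,2^{-N}\delta^{p-1}\}$. For $\bar z\in Q^L_R(z_0)$, put
\[
v(x,t)=L^{-1}u\bigl(\bar x+r_0Rx,\ \bar t+L^{2-p}(r_0R)^{sp}t\bigr).
\]
This change of variables maps $\overline{Q_*}$ into $Q^L_{2R}(z_0)$, so $v$ is a solution near $Q_*$ with $|v|\le1$ in $Q_*$. Only points $y\notin B_{R_0}(x_0)$ contribute to the tail of $(|v|-1)_+$. For these, $|y-\bar x|\ge\frac12|y-x_0|$, because $R_0\ge2R$. Thus
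\[
\Tail\bigl((|v|-1)_+;Q_*\bigr)^{p-1}\le2^{N+sp}\Bigl(\frac{r_0R}{R_0}\Bigr)^{sp}\,\frac{\Tail(u;Q_0)^{p-1}}{L^{p-1}}\le2^Nr_0^{sp}\le\delta^{p-1}.
\]
So $v$ is normalized. With $c_1=r_0\delta^{1/(sp)}$, estimate \eqref{eq:decay} becomes
\begin{equation}\label{eq:decay2}
\essosc_{Q^L_\rho(\bar z)}u\le CL\Bigl(\frac\rho R\Bigr)^{\beta_0}\qquad\text{for }\bar z\in Q^L_R(z_0),\quad0<\rho\le c_1R.
\end{equation}

Let $z_1,z_2\in Q^L_R(z_0)$ be distinct Lebesgue points of $u$ with $t_2\le t_1$, and let $d=d_L(z_1,z_2)$. Both lie in the open cylinder $Q^L_{2d}(x_1,\bar t)$ when $\bar t>t_1$ is close enough to $t_1$. Use \eqref{eq:decay2} if $2d\le c_1R$, and $|u|\le L$ otherwise. In either case,
\[
|u(z_1)-u(z_2)|\le C_2L\,(d/R)^{\beta_0},
\]
where $C_2\ge1$ depends only on the data.

Now take $C_0=2C_2$ and $\beta=\beta_0/2$. By \eqref{eq:hyp} we also have $|u(z_1)-u(z_2)|\le2L/C_0=L/C_2$. The geometric mean of the two bounds is \eqref{eq:holder}. Almost every point is a Lebesgue point, so $u$ has a representative satisfying \eqref{eq:holder} throughout $Q^L_R(z_0)$. Finally, every point of $\Omega_T$ lies in such a cylinder: choose $Q_0\Subset\Omega_T$ centered at the point, then $L$ as in \eqref{eq:hyp}, and then $R$ small and $t_0$ slightly later than the time of the point.
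\end{proof}

\begin{remark}
The H\"older exponents are $\beta$ in space and $\beta/(sp)$ in time, as in \cite{APT}. The argument is purely nonlocal. The cone is lifted by interactions at a distance, so $\kappa$ degenerates as $s\to1$, and we claim no uniformity in that limit. We also use the equation itself, whereas the proof in \cite{Liao} needs only a family of energy inequalities.
\end{remark}

\end{document}
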